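\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defn}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Entropy continuity of fiber exponents]{A short proof of the entropy continuity of fiber Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Marin, Poletti and Veiga that compares the discontinuities of the fiber entropy and of the top fiber Lyapunov exponent for skew products with surface fibers. It includes the $C^\infty$ surface theorem of Buzzi, Crovisier and Sarig. We add one coordinate to the projective bundle, recording a length, and reduce the theorem to the upper semicontinuity of the entropy of a finite partition. The proof uses no neutral blocks, no Ledrappier--Young theory and no Katok entropy formula. It also removes a hypothesis on the second exponent.
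\end{abstract}

\maketitle

\section{Introduction}

Entropy is the rate at which a dynamical system produces information. By the variational principle, the topological entropy of a homeomorphism of a compact metric space is the least upper bound of the entropies of its invariant probabilities. Those that realize this bound are the \emph{measures of maximal entropy} (MMEs).

Buzzi, Crovisier and Sarig \cite{BCS-SPR} introduced a property of diffeomorphisms called \emph{strong positive recurrence} (SPR). It implies that there are finitely many ergodic MMEs and that each is exponentially mixing up to a period. Marin, Poletti and Veiga \cite{MPV} established it for two classes of skew products
\[
F\colon M\times N\to M\times N,\qquad F(x,y)=(f(x),g_x(y)),
\]
where $N$ is a closed surface. Below, $h_{top}(F\mid\pi)$ is the supremum of the topological entropies of the fibers.

\begin{ltheorem}[\cite{MPV}]\label{thm-anosov}
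Let $F$ be a $C^{1+}$ skew product diffeomorphism, acting $C^\infty$ on the fibers, over an Anosov diffeomorphism $f$ of a closed connected manifold. If $h_{top}(F)>h_{top}(f)$, then $F$ is SPR.
\end{ltheorem}

\begin{ltheorem}[\cite{MPV}]\label{thm-smooth}
Let $F$ be a $C^\infty$ skew product diffeomorphism over a diffeomorphism $f$ of a closed surface. If $h_{top}(F)$ exceeds both $h_{top}(f)$ and $h_{top}(F\mid\pi)$, then $F$ is SPR.
\end{ltheorem}

Both follow from the main theorem of \cite{MPV}, stated below as Theorem~\ref{thm-main}. It says that if the top fiber exponent jumps up at the limit of a sequence of ergodic measures, then the fiber entropy jumps up as well. The purpose of this paper is to give a simpler proof of that theorem.

When $M$ is a point, Theorem~\ref{thm-main} is due to Buzzi, Crovisier and Sarig \cite{BCS}. They split orbits into \emph{neutral blocks}, along which the unstable direction does not grow, and the remaining times. They compute entropy on unstable manifolds by Ledrappier--Young theory. They then concatenate Yomdin reparametrizations at two scales, with different estimates for different types of orbit segments. The proof in \cite{MPV} carries this scheme over to skew products and refers to \cite{BCS} for the final count.

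Burguet \cite{Bu-max} gave a second proof for surfaces, using bounded curves and entropies of partitions. It keeps the Ledrappier--Young theory and the decomposition of orbits into blocks. Buzzi's lectures \cite{Buzzi} simplify \cite{BCS} by proving a weaker bound, in terms of the topological entropy. Burguet, Liao and Tong \cite{BLT} treat diffeomorphisms of any dimension under an entropy gap, by means of a reparametrization tree, record times and entropy on unstable plaques.

Our proof attaches to a point and a tangent line $E$ a number $u\in[0,1]$, which evolves by the rule
\[
u\longmapsto\min\{1,\;u\,\|Dg_x|_E\|\}.
\]
One should think of $u$ as the length of an arc tangent to $E$ that is trimmed whenever it becomes longer than one unit. Following a point on such an arc requires new information only when the arc is trimmed. So the entropy is almost entirely seen by one finite partition that puts all points with small $u$ in a single element, and this partition is the same for the whole sequence of measures (Proposition~\ref{prop-entropy}). The enlarged system is continuous on a compact space, so we can take a weak-$*$ limit there. The part of the limit on $\{u=0\}$ contributes neither to the limit of the entropies nor to that of the exponents, and the theorem follows.

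Beyond the ergodic theorems of Birkhoff and Oseledets and the basic properties of conditional entropy, the proof quotes two dynamical results: the Margulis--Ruelle inequality and the local stable manifold theorem. The one reparametrization lemma it needs is proved in full.

Several ingredients are borrowed. The principle that no entropy is created until the unstable direction has recovered from a contraction is from \cite{BCS}. Bounded curves and their use in this problem are due to Burguet \cite{Bu-sym,Bu-srb,Bu-max}. Lemma~\ref{lem-cut} and the induction in Lemma~\ref{lem-cover} are pared-down forms of his reparametrization lemma, which builds on Yomdin's work \cite{Yomdin}. Detecting entropy on curves transverse to stable manifolds goes back to Newhouse \cite{Newhouse}, and a comment in the arXiv source of \cite{Bu-max} mentions it as an alternative to Ledrappier--Young theory. In the variable $-\log u$, the rule above is Lindley's recursion for a queue \cite{Lindley}, and its stationary solution is that of Loynes \cite{Loynes}. Our contribution is to make $u$ a coordinate of a compact extension, so that a single partition replaces the combinatorics of blocks.

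\section{Preliminaries and statement of Theorem \ref{thm-main}}

Throughout, $M$ is a compact metric space and $N$ is a closed smooth surface. Exponents and entropy do not depend on the Riemannian metric, so we embed $N$ in $\mathbb R^4$ and use the induced one. Distances and diameters in $N$ refer to the Euclidean norm $|\cdot|$. All partitions are finite and Borel.

\subsection{Skew products}
A \emph{skew product} is a map $F(x,y)=(f(x),g_x(y))$ of $M\times N$, where $f$ is a homeomorphism and $x\mapsto g_x\in\operatorname{Diff}^\infty(N)$ is continuous. We write $F^n(x,y)=(f^n(x),g^n_x(y))$. A sequence $F_k=(f_k,g_{k,x})$ \emph{converges} to $F$ if $f_k\to f$ uniformly and $g_{k,x}\to g_x$ in the $C^\infty$ topology, uniformly in $x$. In that case the derivatives of $g_{k,x}$ of each order are bounded independently of $k$ and $x$, and there is $\Lambda\geq2$ with
\begin{equation}\label{eq-Lambda}
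\Lambda^{-1}|v|\leq|Dg_{k,x}v|\leq\Lambda|v|\qquad\text{for all $k$, $x$ and $v\in TN$.}
\end{equation}

\subsection{Lyapunov exponents}
Let $\mu$ be $F$-invariant. At $\mu$-a.e.\ $(x,y)$, Oseledets' theorem gives the \emph{fiber exponents} $\lambda_1^c\geq\lambda_2^c$. For every nonzero $v\in T_yN$, the sequence $\frac1n\log|D_yg_x^nv|$ converges to one of them. Where they differ, they correspond to an invariant splitting $T_yN=E_1\oplus E_2$. Put $\lambda_j^c(F,\mu)=\int\lambda_j^c\,d\mu$.

The \emph{saddle set} of $F$ is the invariant set $\{\lambda_1^c>0>\lambda_2^c\}$. An ergodic probability carried by it is of \emph{saddle type}. We will use the standard fact that the exponents of a block triangular cocycle, bounded with bounded inverse, are those of its diagonal blocks.

\subsection{Fiber entropy}
Let $Y$ be the product of $M$ with a compact metric space, $\pi\colon Y\to M$ the projection, and $\cB$ the preimage under $\pi$ of the Borel $\sigma$-algebra. Let $T\colon Y\to Y$ be a continuous map that covers a homeomorphism of $M$, so that $T^{-1}\cB=\cB$. For an invariant probability $m$ and a partition $\cP$ of $Y$, put $\cP_T^n=\bigvee_{j=0}^{n-1}T^{-j}\cP$ and
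\[
h_m(T\mid\pi,\cP)=\lim_{n\to\infty}\frac1nH_m(\cP_T^n\mid\cB)=\inf_{n\geq1}\frac1nH_m(\cP_T^n\mid\cB).
\]
We identify a partition of $N$ with its preimage in any space that projects to $N$. The \emph{fiber entropy} $h_\mu(F\mid\pi)$ of a skew product is the supremum of $h_\mu(F\mid\pi,\cQ)$ over partitions $\cQ$ of $N$.

The following properties are standard; see \cite{Down,Kifer,LW}. The supremum is also the limit as $\operatorname{diam}\cQ\to0$. We have $h_\mu(F^q\mid\pi)=|q|\,h_\mu(F\mid\pi)$ for $q\in\mathbb Z$. Both $h_m(T\mid\pi,\cP)$ and $h_\mu(F\mid\pi)$ are affine in the measure. We extend them homogeneously to finite invariant measures, so that they become additive.

\begin{theo}[Margulis--Ruelle inequality, \cite{BB}]\label{thm-ruelle}
Every invariant measure $\mu$ of a skew product $F$ satisfies
\[
h_\mu(F\mid\pi)\leq\int\bigl(\max\{\lambda_1^c,0\}+\max\{\lambda_2^c,0\}\bigr)\,d\mu .
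\]
\end{theo}

Applying this to $F$ on $\{\lambda_1^c\leq0\}$ and to $F^{-1}$ on $\{\lambda_2^c\geq0\}$, we see that \emph{restricting a measure to the saddle set does not change its fiber entropy}. In particular, an ergodic probability with fiber entropy $h>0$ is of saddle type, with $\lambda_1^c\geq h$ and $\lambda_2^c\leq-h$.

We also recall the semicontinuity of the entropy of a fixed partition.

\begin{lemma}\label{lem-usc}
Let $T_k$ and $T$ be maps of $Y$ as above, with invariant probabilities $m_k$ and $m$. If $T_k\to T$ uniformly, $m_k\to m$ weak-$*$ and $m(\partial\cP)=0$, then
\[
\limsup_{k\to\infty}h_{m_k}(T_k\mid\pi,\cP)\leq h_m(T\mid\pi,\cP).
\]
\end{lemma}

\begin{proof}
Fix $n$ and a partition $\cA$ of $M$ with $\pi_*m(\partial\cA)=0$. The measures $(\mathrm{Id},T_k,\dots,T_k^{n-1})_*m_k$ converge to $(\mathrm{Id},T,\dots,T^{n-1})_*m$. All marginals of this limit equal $m$, so it gives no mass to the boundary of a product of sets with $m$-null boundaries. Hence
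\[
h_{m_k}(T_k\mid\pi,\cP)\leq\frac1nH_{m_k}(\cP^n_{T_k}\mid\pi^{-1}\cA)\xrightarrow[k\to\infty]{}\frac1nH_m(\cP^n_T\mid\pi^{-1}\cA).
\]
Along a refining sequence of such $\cA$ with diameters tending to zero, the right side tends to $\frac1nH_m(\cP_T^n\mid\cB)$. Now let $n\to\infty$.
\end{proof}

\subsection{Main result}

\begin{ltheorem}\label{thm-main}
Let $(F_k)_{k\geq2}$ be skew products converging to a skew product $F$. Let $\mu_k$ be ergodic $F_k$-invariant probabilities converging weak-$*$ to $\mu$. Assume that the limits
\[
h=\lim_{k\to\infty}h_{\mu_k}(F_k\mid\pi),\qquad\lambda=\lim_{k\to\infty}\lambda_1^c(F_k,\mu_k)
\]
exist and are positive. Then $\mu=(1-\beta)\mu_0+\beta\mu_1$ for some $\beta\in(0,1]$ and some $F$-invariant probabilities $\mu_0,\mu_1$ with
\[
0<h\leq\beta\,h_{\mu_1}(F\mid\pi)\qquad\text{and}\qquad\lambda=\beta\,\lambda_1^c(F,\mu_1).
\]
\end{ltheorem}

In \cite{MPV} the last equality is obtained when $\lambda_2^c\leq0$ holds $\mu$-almost everywhere. We avoid this hypothesis by using the freedom in the choice of the decomposition.

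\begin{coro}[\cite{MPV}]
Let $F_k\to F$ and $\mu_k\to\mu$, with $\mu_k$ and $\mu$ ergodic. If $h_{\mu_k}(F_k\mid\pi)\to h_\mu(F\mid\pi)>0$, then $\lambda_j^c(F_k,\mu_k)\to\lambda_j^c(F,\mu)$ for $j=1,2$.
\end{coro}

\begin{proof}
Take any subsequence along which $\lambda_1^c(F_k,\mu_k)$ converges. The limit is positive by Theorem~\ref{thm-ruelle}. In Theorem~\ref{thm-main}, ergodicity forces $\mu_1=\mu$, and the entropy bound then forces $\beta=1$. This settles $j=1$. For $j=2$, use $\lambda_1^c(F,\mu)+\lambda_2^c(F,\mu)=\int\log|\det D_yg_x|\,d\mu$ and the same identity for $(F_k,\mu_k)$.
\end{proof}

\section{The projective bundle}

Let $\wh N$ be the closed three-dimensional manifold of pairs $\wh y=(y,E)$, with $E$ a line in $T_yN$. Give it a Riemannian distance $d$ for which the projection to $N$ is $1$-Lipschitz. A skew product lifts to $M\times\wh N$ by
\[
\wh F(x,\wh y)=(f(x),\wh g_x(\wh y)),\qquad\wh g_x(y,E)=(g_x(y),D_yg_x(E)).
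\]
The function $\varphi(x,y,E)=\log\|D_yg_x|_E\|$ is continuous, and it is Lipschitz in $\wh y$ uniformly in $x$. A measure $\mu$ of saddle type has an ergodic lift $\wh\mu^+$ to the graph of $E_1$, and $\int\varphi\,d\wh\mu^+=\lambda_1^c(F,\mu)$.

The next statement is \cite[Theorem 5.1]{Ruelle}, applied to the maps $\wh g_x$ in exponential charts along orbits. The integrability hypothesis of that theorem holds because these maps are uniformly $C^2$.

\begin{theo}[Local stable manifolds]\label{thm-stable}
For $\wh\mu^+$-a.e.\ $(x,\wh y)$ there are $C,\chi>0$ and an open $C^1$ disc $W\subset\wh N$ through $\wh y$ such that $T_{\wh y}W$ is the space of vectors with negative exponent under $D\wh g_x^{\,n}$, and
\[
d(\wh g_x^{\,n}(w),\wh g_x^{\,n}(\wh y))\leq Ce^{-\chi n}d(w,\wh y)\qquad\text{for all $w\in W$ and $n\geq0$.}
\]
\end{theo}

By a \emph{curve} we mean a $C^\infty$ map $\sigma$ from a compact interval to $N$ with nowhere vanishing derivative. Its lift is $\wh\sigma(t)=(\sigma(t),\mathbb R\sigma'(t))$. We say that $(\sigma,t)$ \emph{$\rho$-shadows} $(x,\wh y)$ if
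\[
\sum_{n\geq0}d\bigl(\wh g_x^{\,n}(\wh\sigma(t)),\wh g_x^{\,n}(\wh y)\bigr)\leq\rho .
\]
Fix a sequence $\sigma_1,\sigma_2,\dots$ that is $C^2$-dense among curves defined on $[0,1]$.

\begin{lemma}\label{lem-shadow}
If $\mu$ is of saddle type and $\rho>0$, then $\wh\mu^+$-almost every point is $\rho$-shadowed by some pair $(\sigma_l,t)$.
\end{lemma}

\begin{proof}
At $\wh y=(y,E_1)$, let $V_1\subset V_2\subset T_{\wh y}\wh N$ be the preimages of $\{0\}$ and $E_2$ under the projection to $T_yN$. They form an invariant flag. On the line $V_1$, the norm of $D\wh g_x^{\,n}$ is comparable to $|\det D_yg_x^n|/\|D_yg_x^n|_{E_1}\|^2$. So the exponents on $V_1$, $V_2/V_1$ and $T_{\wh y}\wh N/V_2$ are
\[
\lambda_2^c-\lambda_1^c<0,\qquad\lambda_2^c<0,\qquad\lambda_1^c>0.
\]
The disc $W$ of Theorem~\ref{thm-stable} is therefore a surface tangent to $V_2$.

Take a curve $\sigma\colon[0,1]\to N$ with $\wh\sigma(1/2)=\wh y$. Since $\sigma'(1/2)\notin E_2$, its lift is transverse to $W$ at $\wh y$. If $\sigma_l$ is $C^2$-close enough to $\sigma$, then $\wh\sigma_l$ meets $W$ at a point $w$ with $Cd(w,\wh y)/(1-e^{-\chi})\leq\rho$.
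\end{proof}

\section{The length coordinate and the fiber exponents}\label{sec-length}

From now on $Y=M\times\wh N\times[0,1]$, and $p\colon Y\to M\times N$ is the projection. Given a skew product $F$, define a continuous map and a continuous function on $Y$ by
\[
T(\wh z,u)=\bigl(\wh F(\wh z),\min\{1,ue^{\varphi(\wh z)}\}\bigr),\qquad
\psi(\wh z,u)=\log\max\{1,ue^{\varphi(\wh z)}\}\geq0 .
\]
The set $Y^+=\{u>0\}$ satisfies $T^{-1}Y^+=Y^+$. Writing $S_n=\sum_{i=0}^{n-1}\varphi(\wh F^i\wh z)$, we see by induction that the last coordinate of $T^n(\wh z,u)$ is
\begin{equation}\label{eq-un}
u_n=\min\Bigl\{ue^{S_n},\ \min_{1\leq i\leq n}e^{S_n-S_i}\Bigr\}.
\end{equation}
Let $\varphi^*$ and $\psi^*$ denote the limits of the Birkhoff averages of $\varphi$ and $\psi$ under $T$.

\begin{lemma}\label{lem-lift}
\emph{(a)} If $\mu$ is of saddle type, then $\wh\mu^+$ lifts to a $T$-invariant probability carried by $Y^+$.

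\emph{(b)} For every $T$-invariant probability, $\varphi^*=\psi^*$ almost everywhere on $Y^+$.
\end{lemma}

\begin{proof}
(a) Let $U(\wh z)=\inf_{n\geq0}\exp\sum_{i=1}^n\varphi(\wh F^{-i}\wh z)$. The sums tend to $+\infty$ for $\wh\mu^+$-a.e.\ $\wh z$, so $0<U\leq1$ almost everywhere. Also $U\circ\wh F=\min\{1,Ue^\varphi\}$. Thus the lift of $\wh\mu^+$ to the graph of $U$ is invariant.

(b) On $Y^+$ we have $\varphi-\psi=\log u_1-\log u$, so the $n$-th Birkhoff sum of $\varphi-\psi$ is $\log u_n-\log u$. By Poincar\'e recurrence, at almost every point of $Y^+$ this is bounded along a subsequence.
\end{proof}

From here to the end of Section~\ref{sec-proof} we assume the hypotheses of Theorem~\ref{thm-main}. Let $T_k,\varphi_k,\psi_k$ be the objects attached to $F_k$. They converge uniformly to $T,\varphi,\psi$. Since $h>0$, we may assume that every $\mu_k$ is of saddle type. Let $\wt\mu_k$ be the lift of $\wh\mu_k^+$ given by Lemma~\ref{lem-lift}(a). After passing to a subsequence, $\wt\mu_k$ converges to a $T$-invariant probability $\wt\mu$ with $p_*\wt\mu=\mu$. Define
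\[
m=p_*\bigl(\wt\mu|_{Y^+}\bigr),\qquad m'=\text{the restriction of $m$ to the saddle set of $F$}.
\]
These measures are $F$-invariant, and $m'\leq m\leq\mu$.

\begin{prop}\label{prop-exp}
We have $\lambda_1^c(F,m')\leq\lambda\leq\lambda_1^c(F,\mu)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-lift}, $\lambda_1^c(F_k,\mu_k)=\int\varphi_k\,d\wt\mu_k=\int\psi_k\,d\wt\mu_k$. Letting $k\to\infty$ and using Birkhoff's theorem, we get
\[
\lambda=\int\varphi^*\,d\wt\mu=\int\psi^*\,d\wt\mu .
\]
At $\wt\mu$-almost every point, $\varphi^*$ is the growth rate of a tangent vector, so it equals $\lambda_1^c\circ p$ or $\lambda_2^c\circ p$. This gives the second inequality. On the part of $Y^+$ above the saddle set we have $\varphi^*=\psi^*\geq0>\lambda_2^c\circ p$, and hence $\psi^*=\lambda_1^c\circ p$. Since $\psi^*\geq0$ elsewhere, the first inequality follows.
\end{proof}

\section{Reparametrizations and entropy}

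In this section we fix two integers $r\geq2$ and $q\geq1$.

\subsection{Bounded curves}

\begin{defn}
The \emph{size} of a curve $\gamma$ on a compact interval $I$ is $|I|\max_I|\gamma'|$. The curve is \emph{bounded} on $I$ if
\[
|I|^s\max_I|\gamma^{(s+1)}|\leq\tfrac12\min_I|\gamma'|\qquad\text{for }1\leq s\leq r.
\]
\end{defn}

Both notions are invariant under affine changes of parameter. Boundedness passes to subintervals, and every curve is bounded on all sufficiently short intervals. If $\gamma$ is bounded on $I$, any two values of $\gamma'$ on $I$ differ by at most $\frac12\min_I|\gamma'|$. Comparing with a value of maximal norm, we get
\begin{equation}\label{eq-straight}
|\gamma'(t)|\geq\tfrac12\max_I|\gamma'|,\qquad|\gamma(t)-\gamma(t')|\geq\tfrac12|t-t'|\max_I|\gamma'|\qquad(t,t'\in I).
\end{equation}

\begin{lemma}\label{lem-cut}
There is $\eps>0$, independent of $k$ and $x$, with the following property. If $\gamma$ is bounded and has size at most $\eps$ on $I$, then $I$ is a union of at most
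\[
K=C_r\,\Lambda^{2q/r}\log(\Lambda^q)
\]
intervals on which $g_{k,x}^q\circ\gamma$ is bounded. The constant $C_r$ depends only on $r$.
\end{lemma}

\begin{proof}
We may assume $I=[0,1]$. Put $G=g^q_{k,x}$, $A=\Lambda^q$, $\ell=\max_I|\gamma'|\leq\eps\leq1$ and $v=(G\circ\gamma)'/\ell$. By \eqref{eq-Lambda} and \eqref{eq-straight},
\[
1/(2A)\leq|v|\leq A .
\]
Extend $G$ to a neighborhood of $N$ by composing it with the nearest point projection. At points of $N$ its derivative still has norm at most $A$. The derivatives of $\gamma$ of orders $1,\dots,r+1$ have norm at most $\ell$. In the chain rule for $(G\circ\gamma)^{(r+1)}$, every term other than $DG\cdot\gamma^{(r+1)}$ has at least two of them as factors. Hence $|v^{(r)}|\leq A/2+B\eps$, with $B$ independent of $k$, $x$ and $\gamma$. Choose $\eps$ so that this is at most $A$. We now subdivide three times.

First cut $I$ into $\lceil(8A^2)^{1/r}\rceil$ equal intervals. Each such interval $J$ satisfies
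\begin{equation}\label{eq-remainder}
|J|^r\max_J|v^{(r)}|\leq\frac1{8A}\leq\frac14\min_J|v| .
\end{equation}
So the Taylor polynomial $w$ of $v$ of order $r-1$ at an endpoint of $J$ satisfies $|v-w|\leq|v|/4$ on $J$. In particular $1/(4A)\leq|w|\leq2A$ there.

Next, unless $|w|$ is constant, cut $J$ at the points where $|w|$ is an integer power of $2$. Since $|w|^2$ is a polynomial of degree less than $2r$, there are at most $2r(1+\log_2(8A^2))$ such points. On each resulting interval $J'$ we have $\max|w|\leq2\min|w|$, and therefore $\max|v|\leq4\min|v|$.

Finally, \eqref{eq-remainder} also holds for $J'$. The Landau--Kolmogorov interpolation inequality on an interval gives $c_r\geq1$, depending only on $r$, such that
\[
|J'|^s\max_{J'}|v^{(s)}|\leq c_r\Bigl(\max_{J'}|v|+|J'|^r\max_{J'}|v^{(r)}|\Bigr)\leq5c_r\min_{J'}|v|
\]
for $1\leq s\leq r$. Cut $J'$ into $\lceil10c_r\rceil$ equal parts. On each of them $G\circ\gamma$ is bounded. As $A\geq2$, the total number of intervals is at most $C_rA^{2/r}\log A$.
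\end{proof}

\subsection{One partition for the whole sequence}

Let $\cP$ be a partition of $N$ into sets of diameter at most $\eps/2$, and let $0<\theta<\Lambda^{-q}/4$. Let $\cR$ be the partition of $Y$ into the sets
\[
\{u\leq\theta\}\qquad\text{and}\qquad\{u>\theta,\ y\in P\},\quad P\in\cP .
\]

\begin{prop}\label{prop-entropy}
For every $k$,
\[
q\,h_{\mu_k}(F_k\mid\pi)\leq h_{\wt\mu_k}(T_k^q\mid\pi,\cR)+\log(2K).
\]
\end{prop}

In the rest of this section $k$ is fixed, and all further choices may depend on it. We write $g_x$ for $g_{k,x}$, and iterated partitions such as $\cR^n$ refer to $T_k^q$.

Let $0<\rho\leq\eps/4$ be so small that $\rho$ times the Lipschitz constant of $\varphi_k$ in $\wh y$ is at most $\log2$. For an integer $L\geq1$, let $Z_L$ be the set of $(x,\wh y,u)\in Y$ such that $u\geq1/L$ and $(x,\wh y)$ is $\rho$-shadowed by some $(\sigma_l,t)$ with $l\leq L$. Shadowing is a closed condition and $t$ ranges over a compact set, so $Z_L$ is closed. By Lemma~\ref{lem-shadow} and because $\wt\mu_k(Y^+)=1$, we have $\wt\mu_k(Z_L)\to1$ as $L\to\infty$.

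\begin{lemma}\label{lem-cover}
For each $\rho$ and $L$ there is $C\geq1$ such that the following holds for all $n\geq1$, $x\in M$ and $R\in\cR^n$. The set $Z=Z_L\cap R\cap\pi^{-1}(x)$ is a union of at most $C(2K)^n$ subsets, in each of which the $N$-coordinates $y,y'$ of any two points satisfy
\[
|g_x^{qj}(y)-g_x^{qj}(y')|\leq3\rho\qquad\text{for }0\leq j<n.
\]
\end{lemma}

\begin{proof}
Cut $\sigma_1,\dots,\sigma_L$ into finitely many bounded arcs of size at most $\eps/L$. This does not involve $n$, $x$ or $R$. Fix one arc $\sigma\colon I_0\to N$ and put $\gamma_i=g_x^i\circ\sigma$. Let $J$ be the set of $t\in I_0$ such that $(\sigma,t)$ $\rho$-shadows $(x,\wh y)$ for some $(x,\wh y,u)\in Z$.

Call an interval $I\subset I_0$ \emph{$j$-admissible} if $\gamma_0,\gamma_q,\dots,\gamma_{qj}$ are bounded and have size at most $\eps$ on $I$. We claim that, for $0\leq j<n$, the set $J$ is covered by at most $(2K)^j$ intervals that are $j$-admissible. For $j=0$, take $I_0$.

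Let $1\leq j<n$. Lemma~\ref{lem-cut} cuts each $(j-1)$-admissible interval into at most $K$ intervals $I$ on which $\gamma_{qj}$ is bounded. It suffices to cover each $I\cap J$ by two $j$-admissible intervals. We may assume that $I\cap J\neq\emptyset$ and that $\gamma_{qj}$ has size greater than $\eps$ on $I$, since otherwise there is nothing to do.

Take $t\in I\cap J$ and a corresponding point $(x,\wh y,u)\in Z$. Then
\[
|I|\,|\gamma_{qj}'(t)|\geq\eps/2,\qquad|I|\,|\gamma_0'(t)|\leq\eps u,\qquad|I|\,|\gamma_i'(t)|\leq\Lambda^q\eps\quad(1\leq i\leq qj).
\]
The first inequality comes from \eqref{eq-straight}, the second from $u\geq1/L$, and the third from $(j-1)$-admissibility and \eqref{eq-Lambda}. The increment $\log|\gamma'_{i+1}(t)|-\log|\gamma'_i(t)|$ is the value of $\varphi_k$ at $\wh F_k^{\,i}(x,\wh\sigma(t))$. By shadowing and the choice of $\rho$, the Birkhoff sums $S_i$ of $\varphi_k$ at $(x,\wh y)$ therefore satisfy
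\[
e^{S_{qj}-S_i}\geq\frac{|\gamma_{qj}'(t)|}{2\,|\gamma_i'(t)|}\qquad(0\leq i\leq qj).
\]
Thus $ue^{S_{qj}}\geq1/4$, and $e^{S_{qj}-S_i}\geq\Lambda^{-q}/4$ for $1\leq i\leq qj$. By \eqref{eq-un}, $u_{qj}>\theta$.

The whole set $T_k^{qj}(Z)$ lies in one element of $\cR$. We have just shown that this element is not $\{u\leq\theta\}$, so it is $\{u>\theta,\ y\in P\}$ for some $P\in\cP$. Hence every point of $\gamma_{qj}(I\cap J)$ is within $\rho$ of $P$, and this set has diameter at most $\eps/2+2\rho\leq\eps$. By \eqref{eq-straight}, $I\cap J$ lies in a subinterval of $I$ of length at most $2\eps/\max_I|\gamma'_{qj}|$. Its two halves are $j$-admissible. This proves the claim.

Cut each interval obtained for $j=n-1$ into $\lceil\eps/\rho\rceil$ equal parts. For $0\leq j<n$, the image of a part under $\gamma_{qj}$ has diameter at most $\rho$. To each arc and each part, associate the points of $Z$ shadowed from a parameter in that part. These are the required subsets.
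\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-entropy}]
Let $\cQ$ be a partition of $N$ with $\mu_k(M\times\partial\cQ)=0$. Let $N_\rho$ be the set of $y\in N$ at distance at most $3\rho$ from $N\setminus\cQ(y)$. Let $\cQ_\rho$ be the partition formed by $N\setminus N_\rho$ and the sets $Q\cap N_\rho$, $Q\in\cQ$. As $\rho\to0$, the sets $N_\rho$ decrease to a subset of $\partial\cQ$, so $H_{\mu_k}(\cQ_\rho)\to0$.

Two points at distance at most $3\rho$ that lie in the same element of $\cQ_\rho$ lie in the same element of $\cQ$. So, by Lemma~\ref{lem-cover}, the intersection of $Z_L$ with a fiber $\pi^{-1}(x)$ and an element of $\cR^n\vee\cQ_\rho^n$ meets at most $C(2K)^n$ elements of $\cQ^n$. Outside $Z_L$ we use the trivial bound $(\#\cQ)^n$. Conditioning on $\cR^n\vee\cQ_\rho^n\vee\{Z_L,Y\setminus Z_L\}$ in each fiber gives
\begin{align*}
H_{\wt\mu_k}(\cQ^n\mid\cB)\leq{}&H_{\wt\mu_k}(\cR^n\mid\cB)+nH_{\mu_k}(\cQ_\rho)+\log2\\
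&+\log\bigl(C(2K)^n\bigr)+n\,\wt\mu_k(Y\setminus Z_L)\log\#\cQ .
\end{align*}
Divide by $n$ and let $n\to\infty$, then $L\to\infty$, then $\rho\to0$. We obtain
\[
h_{\mu_k}(F_k^q\mid\pi,\cQ)\leq h_{\wt\mu_k}(T_k^q\mid\pi,\cR)+\log(2K).
\]
The proposition follows on letting $\operatorname{diam}\cQ\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Recall the measures $\wt\mu$, $m$ and $m'$ of Section~\ref{sec-length}. They do not depend on $r$ or $q$. Given $r$ and $q$, choose $\cP$ and $\theta$ as above with $\mu(M\times\partial\cP)=0$ and $\wt\mu\{u=\theta\}=0$. Then $\wt\mu(\partial\cR)=0$, so Proposition~\ref{prop-entropy} and Lemma~\ref{lem-usc} give
\[
qh\leq h_{\wt\mu}(T^q\mid\pi,\cR)+\log(2K).
\]

The invariant set $\{u=0\}$ lies in a single element of $\cR$. By additivity, we may therefore replace $\wt\mu$ by $\wt\mu|_{Y^+}$ on the right. Moreover, $\cR$ is coarser than the join of $\cP$ with the two-element partition $\{\{u\leq\theta\},\{u>\theta\}\}$. Hence
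\[
h_{\wt\mu}(T^q\mid\pi,\cR)\leq h_m(F^q\mid\pi,\cP)+\log2\leq q\,h_m(F\mid\pi)+\log2 .
\]
Inserting the value of $K$, we find
\[
h\leq h_m(F\mid\pi)+\frac{2\log\Lambda}{r}+\frac{\log(4C_r\,q\log\Lambda)}{q}.
\]
Let $q\to\infty$ and then $r\to\infty$. Since restriction to the saddle set preserves the fiber entropy,
\[
0<h\leq h_m(F\mid\pi)=h_{m'}(F\mid\pi).
\]

For $t\in[0,1]$ put $m_t=m'+t(\mu-m')$. This measure is $F$-invariant and satisfies $m'\leq m_t\leq\mu$, so $h_{m_t}(F\mid\pi)\geq h$. The function $t\mapsto\lambda_1^c(F,m_t)$ is affine, and by Proposition~\ref{prop-exp} it takes the value $\lambda$ at some $t\in[0,1]$. For this $t$, let $\beta\in(0,1]$ be the total mass of $m_t$ and put $\mu_1=m_t/\beta$. Put $\mu_0=(\mu-m_t)/(1-\beta)$ if $\beta<1$, and $\mu_0=\mu$ otherwise. This is the required decomposition.
\qed

\section{Proof of Theorems \ref{thm-anosov} and \ref{thm-smooth}}

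For completeness we deduce the two applications, along the lines of \cite[Section 8]{MPV}. For a diffeomorphism $F$, let $\lambda_1\geq\lambda_2\geq\cdots$ be all its Lyapunov exponents, and let $\Sigma^+(F,\mu)$ be the integral of the sum of the positive ones. The SPR property enters only through the following criterion.

\begin{theo}[{\cite[Theorem 3.1]{BCS-SPR}}]
A $C^{1+}$ diffeomorphism $F$ of a closed manifold is SPR if there is $\chi>0$ such that, whenever $\mu_k\to\mu$ with $\mu_k$ ergodic and $h_{\mu_k}(F)\to h_{top}(F)$, the following hold:
\begin{itemize}
\item[(EH)] for some $i$, we have $\lambda_i>\chi$ and $\lambda_{i+1}<-\chi$ at $\mu$-almost every point;
\item[(EC)] $\Sigma^+(F,\mu_k)\to\Sigma^+(F,\mu)$.
\end{itemize}
\end{theo}

\begin{proof}[Proof of Theorems \ref{thm-anosov} and \ref{thm-smooth}]
We refer to the two settings as cases A and B. Take $\mu_k\to\mu$ as in the criterion, and put $\nu_k=\pi_*\mu_k$ and $\nu=\pi_*\mu$. It suffices to treat a subsequence of any given subsequence, so we may assume that all entropies and exponents below converge.

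Put $a=h_{top}(F)-h_{top}(f)>0$, and in case B put $b=h_{top}(F)-h_{top}(F\mid\pi)>0$. By \cite{AR} and \cite{LW}, every invariant probability $\eta$ satisfies
\[
h_\eta(F)=h_{\pi_*\eta}(f)+h_\eta(F\mid\pi),\qquad h_\eta(F\mid\pi)\leq h_{top}(F\mid\pi).
\]
So every MME has fiber entropy at least $a$, and in case B its projection has entropy at least $b$. The same lower bounds hold for the limits of these entropies along $\mu_k$. By Theorems~\ref{thm-ruelle} and \ref{thm-main}, $\mu=(1-\beta)\mu_0+\beta\mu_1$ with
\[
\lim_kh_{\mu_k}(F\mid\pi)\leq\beta h_{\mu_1}(F\mid\pi)\leq h_\mu(F\mid\pi).
\]
In case A we have $\lim_kh_{\nu_k}(f)\leq h_\nu(f)$, because $f$ is expansive. In case B, apply Theorem~\ref{thm-main} to $f$, viewed as a skew product over a point. This gives $\nu=(1-\beta')\nu_0+\beta'\nu_1$ with
\[
\lim_kh_{\nu_k}(f)\leq\beta'h_{\nu_1}(f)\leq h_\nu(f).
\]
The two limits add up to $h_{top}(F)$. Hence all these inequalities are equalities, and $\mu$ and almost all its ergodic components are MMEs.

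If $\beta<1$, then $\mu_0$ is an MME with zero fiber entropy, which is impossible. In case B, almost every ergodic component of $\nu$ has entropy at least $b$. If $\beta'<1$, then $\nu_0\ll\nu$ and $h_{\nu_0}(f)=0$, which is again impossible. Therefore $\lambda_1^c(F,\mu_k)\to\lambda_1^c(F,\mu)$, and in case B the top exponent of $\nu_k$ converges to that of $\nu$.

Since $DF$ is block triangular, the exponents of $F$ are those of $f$ together with $\lambda_1^c$ and $\lambda_2^c$. Theorem~\ref{thm-ruelle}, applied to ergodic components, gives $\lambda_1^c\geq a$ and $\lambda_2^c\leq-a$ at $\mu$-almost every point. In case B it likewise shows that, $\nu$-almost everywhere, one exponent of $f$ is at least $b$ and the other is at most $-b$. In case A the exponents of $f$ are uniformly away from zero, and the number of positive ones is constant. This proves (EH).

Finally, $\Sigma^+(F,\mu)=\Sigma^+(f,\nu)+\lambda_1^c(F,\mu)$, and the same holds for $\mu_k$ when $k$ is large. In case A, $\Sigma^+(f,\cdot)$ is the integral of the continuous function $\log|\det Df|_{E^u}|$. In case B it is the top exponent, both for $\nu$ and for $\nu_k$ with $k$ large. So both terms converge, and (EC) holds.
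\end{proof}

\end{document}
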